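\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tq}{\widetilde q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The degenerate Anderson model]{Exact partition function of the degenerate Anderson model with arbitrary level splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $N$-fold degenerate Anderson impurity model with infinite repulsion and arbitrary impurity levels in the wide-band limit. We prove that its partition function is, at every temperature, a bilinear expression in a master function. This function is fixed by one linear differential-difference equation and by its asymptotics. The proof starts from the Hamiltonian with a band cutoff and uses no string hypothesis. As consequences we obtain the ground state energy for all level schemes as a single elementary integral, the Fermi liquid law for the free energy, and the Kondo temperature and Wilson ratio for every $N$.
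\end{abstract}

\maketitle

\section{Introduction}

The degenerate Anderson model with infinite repulsion is the standard description of a rare-earth ion in a metal \cite{Hew}. The ion is either empty or holds one electron in one of $N$ levels $\ep_1,\dots,\ep_N$, which are split by crystal and magnetic fields. It exchanges this electron with a conduction band. When the levels lie far below the Fermi energy, the model reduces to the Coqblin--Schrieffer model, the $SU(N)$ form of the Kondo problem. Otherwise the valence of the ion fluctuates.

The model was diagonalized by the Bethe ansatz in \cite{Sch83,OTW}; see the review \cite{Sch89}. Its thermodynamics is then described by infinitely many coupled non-linear integral equations. Their derivation assumes the string hypothesis and cuts off the Bethe roots rather than the band. At zero temperature they become $N$ coupled linear equations with independent integration limits, which have been solved in closed form for special level schemes.

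The closest earlier work is that of Bazhanov, Lukyanov and Tsvelik \cite{BLT}. For the Coqblin--Schrieffer limit they proposed expressions for the free energy in arbitrary fields in terms of an ordinary differential equation of order $N$. Their proposal belongs to the ODE/IM correspondence \cite{DT,BLZ}, as do the conjectures on Kondo defects in \cite{GLW}. These formulae were not derived rigorously from a Hamiltonian. On the mathematical side, a hierarchical Kondo model was analysed in \cite{BGJ}. For fluctuating valence and general levels we know of no closed formula in the literature, not even a conjectural one.

In this paper we find such a formula and prove it. Let $\la$ be the hybridization density, $\beta=1/T$, $\eta=2\pi iT$ and $\Pi(\om)=\prod_\s(\om+\ep_\s)$. Our master function is the solution of
\[
\Pi(\om)F(\om)+\Bigl(\om+\frac\eta2+\la\eta\,\partial_\om\Bigr)F(\om+\eta)=0
\]
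with the asymptotics \eqref{as}. For distinct levels the renormalized impurity partition function is
\[
Z=\beta\sum_{\s=1}^N\Pi'(-\ep_\s)\,\bigl|\Res_{\om=-\ep_\s}F(\om)\bigr|^2 .
\]
This is our main result, Theorem \ref{thm:Z}, which also covers coinciding levels. In units where $\la=1$ it implies
\[
-T\log Z=E+\frac{\pi^2T^2}{6}\sum_\s\frac{\partial^2E}{\partial\ep_\s^2}+O(T^3),\qquad
E=-1-\frac1\pi\int_0^\pi\Bigl(\om(\theta)-\frac{\pi}{\pi-\theta}\Bigr)d\theta ,
\]
where $\om(\theta)$ is the largest real root of $e^\om\,\Pi(\om)=\theta e^{-\theta\cot\theta}/\sin\theta$.

The method comes from the work of Boos and G\"ohmann on the six-vertex model \cite{BG}. They replaced integral equations by a master function that generalizes a ratio of $Q$-functions. They observed that the cancellation of singular parts, together with an asymptotic condition, determines its high-temperature expansion order by order. We use this principle twice. It yields bounds, uniform in the particle number, on the $Q$-functions of a Fermi gas on the thermal circle. It also shows that the limits of these $Q$-functions are the residues of $F$. Since both sides of our formula are entire in the coupling, equality of their expansions is enough.

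The Fourier transform of the equation for $F$ is a differential equation of order $N$. We guessed it as a degeneration of Suzuki's equation \cite{Suz} for $N=2$. The use of Wronskian relations to identify $Q$-functions goes back to \cite{BLZ}.

Section 2 defines the model and relates $Z$ to the Fermi gas. Section 3 characterizes the expansion of $Z$ by bilinear equations. Section 4 solves them by means of the master function, and Section 5 treats low temperatures. The longer proofs are collected in the appendices.

\section{Basic objects and equations}

\subsection{The model and its wide-band limit}
Throughout, $N\ge2$ and $n=N-1$. On the tensor product of $\C^{1+N}$ with the Fock space of the band let
\[
H=H_b+\begin{pmatrix}0&b^*\\ b&\diag(\ep^0_\s)\end{pmatrix},\qquad
H_b=\sum_{k,\s}e_kc^*_{k\s}c_{k\s},\qquad b_\s=\sum_kv_kc_{k\s}.
\]
The first row and column refer to the empty ion. Let $Z_D(\ep^0)$ be the limit of $\tr e^{-\beta H}/\tr e^{-\beta H_b}$ as the measure $\sum_kv_k^2\delta_{e_k}$ on $[-D,D]$ tends weakly to $\la\,de$. This limit exists because the Dyson series converges uniformly, by H\"older's inequality, and its terms depend continuously on the measure. The series defines $Z_D$ for complex $\ep^0$ and $\la$ as well. With Haldane's shift of the levels \cite{Hal}, the wide-band limit is
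\begin{equation}\label{Z}
Z(\ep)=\lim_{D\to\infty}D^{-N\la\beta}\,Z_D(\ep_1-n\la\log D,\dots,\ep_N-n\la\log D).
\end{equation}

In Sections 2 and 3 we take $\beta=2\pi$ and put $\ga=2\pi\la$. As $\ga=\beta\la$, the expansion in $\ga$ is the high-temperature expansion at fixed $\beta\ep_\s$.

Let $\theta_\s(t),\bar\theta_\s(t)$, $0\le t\le2\pi$, be Grassmann fields. We identify polynomials in them with vectors in the fermionic Fock space $\mathcal E$ over $L^2([0,2\pi];\C^{2N})$. The only non-zero contraction is
\[
\langle\bar\theta_\s(t)\theta_\s(s)\rangle=G(t-s),\qquad G(t)=\frac1{2\pi}\sum_{k\in\Z+1/2}G_ke^{-ikt}.
\]
For an interval $I$ consider the time-ordered exponential over $I$ of
\begin{equation}\label{A}
\begin{pmatrix}-N\la L_+&\ga\bar\theta(t)\\ \theta(t)&-\diag(\ep_\s)-\la L_-\end{pmatrix},
\end{equation}
with later times to the left. Let $X_I$ be its Wick symbol, obtained by summing over all partial contractions in each term. We need two cutoffs, the second with an integer $M$:
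\begin{align*}
&\text{band:}&& G_k=\tfrac i\pi\arctan(D/k),&&L_\pm=\log D,\\
&\text{sea:}&& G_k=i\,\mathbf 1_{0<k<M},&&L_\pm=\log M\pm i\pi/2 .
\end{align*}
In the first case $\ga G(t)=\la\int_{-D}^De^{et}(1+e^{2\pi e})^{-1}de$ for $0<t<2\pi$, which is the thermal two-point function of $b_\s$. Hence the constant term of $\tr X_{[0,2\pi]}$ is the expression under the limit in \eqref{Z}.

\begin{lem}\label{lem:limit}
As $D\to\infty$ or $M\to\infty$, the symbol $\tr X_{[0,2\pi]}$ converges in $\mathcal E$, locally uniformly in $(\ep,\la)\in\C^{N+1}$. The two limits coincide. In particular $Z$ exists and is entire.
\end{lem}
Appendix \ref{app:limit} contains the proof.

\subsection{The Fermi gas on the thermal circle}
Fix distinct real numbers $p_\s$ with $|p_\s|<1/4$ and $\sum p_\s=0$. Put $K_\s=e^{-2\pi ip_\s}$ and $K=\diag(K_\s)$. Let $\psi_\s(x)$ be canonical Fermi fields with $\psi_\s(x+2\pi)=-K_\s^{-1}\psi_\s(x)$, so that their momenta lie in $\Z+\frac12+p_\s$. Let $\Omega$ be the state in which exactly the modes $0<k<M$ are filled. It has $m=NM$ particles. Define
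\[
\mathsf L(w)={:}\,\mathcal T\exp\int_0^{2\pi}\begin{pmatrix}0&i\ga\psi^*(x)\\ \psi(x)&-iw\end{pmatrix}dx\,{:}\,,\qquad
\mathsf T(w)=\mathsf L_{00}(w)+\sum_\s K_\s\mathsf L_{\s\s}(w),
\]
where the colons put all $\psi^*$ to the left. We use the parameters
\begin{equation}\label{par}
\ep_\s=i(u+p_\s),\qquad u=w+\tfrac14(N+1)\ga,\qquad \ell=in\la\log M .
\end{equation}
Substitute $\theta_\s=e^{-ip_\s x}\psi_\s$ and $\bar\theta_\s=ie^{ip_\s x}\psi_\s^*$ in \eqref{A}. This shows that the operator $(iM)^{-N\ga}\mathsf T(w+\ell)$, Wick ordered relative to $\Omega$, has the symbol $\tr X_{[0,2\pi]}$ with the sea cutoff.

We recall the Bethe functions of \cite{Yang,Suth}. For momenta $k_1,\dots,k_m$ and $\xi\in(\C^N)^{\otimes m}$, let $\Psi$ be the antisymmetric function that equals $\sum_{\pi}A_\pi\exp(i\sum_jk_{\pi(j)}x_j)$ for $x_1<\dots<x_m$. Here $A_{\rm id}=\xi$ and
\begin{equation}\label{exch}
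A_{\dots ba\dots}=-\frac{(k_a-k_b)\mathsf P-\ga}{k_a-k_b-\ga}\,A_{\dots ab\dots},
\end{equation}
where $\mathsf P$ permutes the two tensor factors concerned. These rules are consistent by the Yang--Baxter equation. Put
\[
\mathfrak t(w)=\tr_0K_0\Bigl(1+\frac{\ga\mathsf P_{0m}}{w+k_m}\Bigr)\cdots\Bigl(1+\frac{\ga\mathsf P_{01}}{w+k_1}\Bigr).
\]

\begin{lem}\label{lem:bethe}
Let the $k_j$ be distinct, with no difference equal to $\ga\neq0$. Suppose that $\mathfrak t(w)\xi=t(w)\xi$ for all $w$ and that
\[
\Lambda(w)=\prod_j\frac{w+k_j+\ga}{w+k_j}+e^{-2\pi iw}t(w)
\]
is entire. Then $\Psi$ obeys the twisted boundary conditions and $\mathsf T(w)\Psi=\Lambda(w)\Psi$. Moreover $\Psi$ is an eigenfunction of the total momentum and, in the form sense, of $-\sum_j\partial_j^2+2i\ga\sum_{j<l}\delta(x_j-x_l)$.
\end{lem}
This is shown in Appendix \ref{app:bethe}.

\subsection{Functions $Q$, $\tQ$ and $\Phi$}\label{sec:Q}
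For functions $Q_\s$, $\tQ_\s$ and $s\in\Z$ put
\[
\Phi_s(w)=\sum_\s K_\s^s\,\tQ_\s(w)\,Q_\s(w+s\ga).
\]
Our basic equations are the Wronskian relations
\begin{equation}\label{W}
\Phi_0=e^{-2\pi iw},\qquad\Phi_s=0\quad(-n<s<0),\qquad\Phi_{-n}=(-1)^n .
\end{equation}
For given $Q_\s$ they form a linear system for the $\tQ_\s$. Its determinant is $R=\Delta(0,-1,\dots,-n)$, where $\Delta(s_1,\dots,s_N)=\det\bigl(K_\s^{s_r}Q_\s(w+s_r\ga)\bigr)$. At $\ga=0$ the solution is
\begin{equation}\label{W0}
\tQ_\s Q_\s=\bigl(e^{-2\pi iw}+K_\s^{-1}\bigr)\prod_{\s'\ne\s}(1-K_{\s'}/K_\s)^{-1}.
\end{equation}

Let $Q_\s$ be a monic polynomial of degree $M$ with zeros close to the points $-k$, where $k$ runs through the filled momenta of flavour $\s$ in $\Omega$. For small $\ga$ the polynomial $R$ has $m$ simple zeros $-k_j$. At each of them the system has corank one. It is solvable there if and only if its right hand side is annihilated by the left null vector, which depends analytically on the data. At $\ga=0$ and a zero $-k$ of $Q_\s$, this condition reads $e^{2\pi ik}+K_\s^{-1}=0$. The implicit function theorem therefore gives polynomials $Q_\s$, analytic in $\ga$ near $0$, for which all $m$ conditions hold. The $\tQ_\s$ are then entire in $w$ and analytic in $\ga$. By Cramer's rule,
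\begin{equation}\label{cramer}
\Phi_1(w)=\frac{R(w+\ga)}{R(w)}+e^{-2\pi iw}t(w),\qquad t=\frac{\Delta(1,-1,\dots,-n)}{R}.
\end{equation}

We use the following result of Mukhin, Tarasov and Varchenko \cite{MTV}. Let the $K_\s$ be distinct, let no $k_j-k_l$ equal $\ga\ne0$, and let the $Q_\s$ be monic polynomials for which $R$ is proportional to $\prod_j(w+k_j)$. Then $\mathfrak t(w)$ has an eigenvector $\xi$, independent of $w$, with the eigenvalue $t(w)$ of \eqref{cramer}.

Thus Lemma \ref{lem:bethe} applies with $\Lambda=\Phi_1$. The residue of $\mathfrak t/\ga$ at $-k_j$ tends to $K$, acting in the factor $j$, as $\ga\to0$. These limits have a simple joint spectrum. Since $\Lambda$ is entire, the residue of $t/\ga$ tends to the $K_\s$ belonging to the flavour of $k_j$. So $\xi$ can be chosen analytic in $\ga$, and $\Psi$ can be normalized such that $\Psi=\Omega$ at $\ga=0$ and $\langle\Omega,\Psi\rangle=1$.

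\begin{lem}\label{lem:overlap}
Fix $w$ and use the parameters \eqref{par}. As $M\to\infty$, every Taylor coefficient in $\ga$ of $(iM)^{-N\ga}\Lambda(w+\ell)$ tends to the corresponding coefficient of $Z$.
\end{lem}
See Appendix \ref{app:overlap} for the proof.

\section{Solving the Wronskian relations by the high-temperature expansion}

Put $q_\s(w)=\Gamma(\frac12+p_\s)/\Gamma(w+\frac12+p_\s)$, and let $\tq_\s$ be its partner in \eqref{W0}. Both functions are entire. The zeros of $q_\s$ lie on the negative real axis and those of $\tq_\s$ on the positive real axis.

Consider solutions of \eqref{W} in formal power series in $\ga$ with entire coefficients. We call such a solution \emph{admissible} if
\begin{enumerate}
\item $Q_\s=q_\s+O(\ga)$ and $Q_\s(0)=1$;
\item every coefficient of $Q_\s/q_\s$ is $o(|w|)$ in $\Re w\ge0$, and every coefficient of $\tQ_\s/\tq_\s$ is $o(|w|)$ in $\Re w\le0$.
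\end{enumerate}

\begin{lem}\label{lem:unique}
There is at most one admissible solution.
\end{lem}
\begin{proof}
Suppose that two of them agree below the order $\ga^l$, $l\ge1$, and differ at this order by $d_\s$ and $\tilde d_\s$. Then $\sum_\s K_\s^s(\tq_\s d_\s+q_\s\tilde d_\s)=0$ for $s=0,\dots,-n$. The Vandermonde determinant is non-zero, so $d_\s/q_\s=-\tilde d_\s/\tq_\s$. The two sides have no common pole. Hence they define an entire function, which is $o(|w|)$ and vanishes at $0$. By Liouville's theorem it is zero.
\end{proof}

We renormalize the solution of Section \ref{sec:Q} by setting
\begin{equation}\label{ren}
Q^M_\s(w)=M^{-w}\,\frac{Q_\s(w+\ell)}{Q_\s(\ell)},\qquad
\tQ^M_\s(w)=M^{w-n\ga}\,Q_\s(\ell)\,\tQ_\s(w+\ell).
\end{equation}
This replaces $\Phi_s(w)$ by $M^{-(n+s)\ga}\Phi_s(w+\ell)$. Since $e^{-2\pi i\ell}=M^{n\ga}$, the relations \eqref{W} are preserved.

\begin{lem}\label{lem:exist}
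Along a subsequence of $M$, all Taylor coefficients of \eqref{ren} converge locally uniformly, and the limit is an admissible solution.
\end{lem}
We prove this in Appendix \ref{app:exist}. Together with Lemma \ref{lem:overlap} it shows that the unique admissible solution satisfies, as a power series in $\ga$,
\begin{equation}\label{ZPhi}
Z=e^{-i\pi N\ga/2}\,\Phi_1(w).
\end{equation}

\section{Master function and partition function}

We return to general $T>0$, with $\eta=2\pi iT$. The master function $F_+$ and its adjoint $F_-$ are defined by
\begin{gather}
\Pi(\om)F_\pm(\om)+\Bigl(\om\pm\frac\eta2\pm\la\eta\,\partial_\om\Bigr)F_\pm(\om\pm\eta)=0,\label{M}\\
F_\pm(\om)\sim\om^{-N/2}\exp\Bigl(\pm\frac{S(\om)}\eta+\frac\beta2(\om-\la\log\om)\Bigr),\label{as}
\end{gather}
where
\[
S(\om)=n\om(\log\om-1)+\sum_\s\ep_\s\log\om-\frac{n\la}2\log^2\om .
\]
The asymptotics is required uniformly as $\om\to\infty$ in the sector $\pm\Im\om\ge-|\om|/2$, with $\log\om$ real for $\om>0$.

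\begin{lem}\label{lem:F}
For all $(\ep,\la)\in\C^{N+1}$ there are unique meromorphic functions $F_\pm$ satisfying \eqref{M} and \eqref{as}. Their poles lie among the points $-\ep_\s\mp j\eta$, $j=0,1,\dots$. Away from these points they are jointly holomorphic in $(\om,\ep,\la)$.
\end{lem}

For real parameters, uniqueness gives $F_-(\om)=\overline{F_+(\bar\om)}$. For $\beta=2\pi$ and $\la=0$, Stirling's formula gives
\begin{equation}\label{F0}
F^0_\pm(\om)=\frac{e^{\mp i\pi N/4}}{(2\pi)^{n/2}}\;e^{\frac\pi2(\sum\ep_\s+(N+1)\om)}\;
\frac{\prod_\s\Gamma(\mp i(\om+\ep_\s))}{\Gamma(\frac12\mp i\om)} .
\end{equation}
For $\beta=2\pi$ and $\ep_\s=i(u+p_\s)$, let $r^\pm_\s(u;\la)$ be the residue of $F_\pm$ at its simple pole $-\ep_\s$. It is entire in $(u,\la)$. By \eqref{F0}, $r_\s^\pm(u;0)$ is a non-zero constant times $e^{-i\pi u/2}/\Gamma(\frac12\mp(u+p_\s))$.

\begin{lem}\label{lem:growth}
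The ratio $r^\pm_\s(u;\la)/r^\pm_\s(u;0)$ is bounded for $\pm\Re u\le1$, $|u|$ large and $|\la|\le(\log|u|)^{-2}$.
\end{lem}
Both lemmas are proved in Appendix \ref{app:F}.

Let $B=\Pi F_-F_+$ and
\begin{equation}\label{J}
J(\om)=\frac1\eta\int_{\om-\eta/2}^{\om+\eta/2}B(z)\,dz-\la F_-(\om-\eta/2)F_+(\om+\eta/2).
\end{equation}
Equation \eqref{M} implies
\[
B(\om+\eta/2)-B(\om-\eta/2)=\la\eta\,\partial_\om\bigl[F_-(\om-\eta/2)F_+(\om+\eta/2)\bigr].
\]
Hence $J$ takes a constant value $J^r$ to the right of all poles and a constant value $J^l$ to the left of them. Suppose that the $\ep_\s$ are distinct and that their imaginary parts differ by less than $|\eta|/2$. Integration around a rectangle of height $|\eta|$ then gives
\begin{equation}\label{res}
J^r-J^l=\beta\sum_\s\Res_{\om=-\ep_\s}B .
\end{equation}

\begin{thm}\label{thm:Z}
For every $N\ge2$, $T>0$ and $(\ep,\la)\in\C^{N+1}$ we have $J^l=0$ and $Z=J^r$. In particular, for real $\la$ and distinct real levels,
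\[
Z=\beta\sum_\s\Pi'(-\ep_\s)\bigl|\Res_{\om=-\ep_\s}F_+\bigr|^2 .
\]
\end{thm}

\begin{proof}
We first reduce to $\beta=2\pi$. For $c>0$ replace $(T,\la,\ep_\s)$ by $(cT,c\la,c(\ep_\s+n\la\log c))$. By \eqref{Z}, this multiplies $Z$ by $c^{-N\la\beta}$. The new functions $F_\pm$, evaluated at $c(\om-n\la\log c)$, are constant multiples of $c^{\pm n\om/\eta}F_\pm(\om)$. By \eqref{as}, $B$ and $J$ are also multiplied by $c^{-N\la\beta}$.

Let $\beta=2\pi$ and $j\in\Z$. The function
\[
F_{-,j}(\om)=e^{2\pi j\om}F_-(\om-ij\ga;\ \ep_1+ij\ga,\dots,\ep_N+ij\ga)
\]
solves the same equation as $F_-$ and has the same set of possible poles. Define $B_j$, $J_j^r$ and $J_j^l$ with $F_{-,j}$ in place of $F_-$. In any horizontal strip, \eqref{as} gives
\begin{align*}
B_j&\sim e^{-i\pi j\ga}\,e^{2\pi(j+1)(\om-\la\log\om)}&&(\Re\om\to+\infty),\\
B_j&\sim(-1)^Ne^{2\pi\sum\ep_\s}\,e^{2\pi(j+N)(\om-\la\log(-\om))}&&(\Re\om\to-\infty).
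\end{align*}
The last term of \eqref{J} is smaller by a factor $O(1/\om)$. So $J^r_j=0$ for $j<-1$ and $J_j^l=0$ for $j>-N$. The differences $J_j=J^r_j-J^l_j$ are therefore
\begin{equation}\label{Jj}
J_0=J^r,\quad J_{-1}=e^{i\pi\ga},\quad J_j=0\ \ (-N<j<-1),\quad J_{-N}=(-1)^ne^{2\pi\sum\ep_\s}.
\end{equation}

Now use the parameters \eqref{par}. The numbers $\Pi'_\s=\Pi'(-\ep_\s)$ do not depend on $u$, and \eqref{res} becomes
\[
J_j=2\pi e^{-2\pi iju}\sum_\s\Pi'_\s K_\s^j\,r^+_\s(u;\la)\,r^-_\s(u+j\ga;\la).
\]
Define
\[
Q_\s(w)=C_\s e^{i\pi w/2}\,r^-_\s(u-\ga;\la),\qquad
\tQ_\s(w)=\frac{2\pi\Pi'_\s}{C_\s K_\s}\,e^{i\pi(n\ga-w)/2}\,r^+_\s(u;\la),
\]
where $C_\s(\ga)$ is fixed near $\ga=0$ by $Q_\s(0)=1$. Then
\[
\Phi_s=e^{i\pi(n+s)\ga/2}\,e^{2\pi i(s-1)u}\,J_{s-1}.
\]
By \eqref{Jj} the relations \eqref{W} hold, and $\Phi_1=e^{i\pi N\ga/2}J^r$. At $\ga=0$ we have $Q_\s=q_\s$.

Lemma \ref{lem:growth} and Stirling's formula show that $Q_\s/q_\s$ and $\tQ_\s/\tq_\s$ are bounded in their respective half-planes for $|w|$ large and $|\ga|\le(\log|w|)^{-2}$. By Cauchy's inequalities, their coefficients of order $l$ are $O(\log^{2l}|w|)$. So this solution is admissible.

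By Lemma \ref{lem:unique} and \eqref{ZPhi}, $Z$ and $J^r$ have the same Taylor series in $\ga$. This holds for all $w\in\C$ and for an open set of real $p$ with $\sum p_\s=0$. Both functions are entire in $(\ep,\la)$, so they are equal.
\end{proof}

\section{The free energy at low temperature}

We choose the unit of energy such that $\la=1$. For real levels and $0\le\theta<\pi$, let $\om(\theta)>-\min_\s\ep_\s$ be the unique solution of
\begin{equation}\label{omega}
h(\om):=\om+\sum_\s\log(\om+\ep_\s)=\zeta(\theta),\qquad\zeta(\theta)=\log\frac\theta{\sin\theta}-\theta\cot\theta .
\end{equation}

\begin{thm}\label{thm:low}
The function
\begin{equation}\label{E}
E(\ep)=-1-\frac1\pi\int_0^\pi\Bigl(\om(\theta)-\frac\pi{\pi-\theta}\Bigr)d\theta
\end{equation}
is real analytic on $\mathbb R^N$. As $T\to0$,
\begin{equation}\label{low}
-T\log Z=E+\frac{\pi^2T^2}6\sum_\s\frac{\partial^2E}{\partial\ep_\s^2}+O(T^3).
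\end{equation}
The expansion is locally uniform in $\ep$ and may be differentiated any number of times with respect to the levels.
\end{thm}

Appendix \ref{app:low} derives this from Theorem \ref{thm:Z}. There is no term linear in $T$, so the residual entropy vanishes. All static susceptibilities have finite limits, whatever the level scheme. The form of the $T^2$ term is the relation known from Fermi liquid perturbation theory \cite{Yos}.

\begin{cor}\label{cor}
\textup{(i)} At zero temperature the occupation of the level $\s$ is
\[
\frac{\partial E}{\partial\ep_\s}=\frac1\pi\int_0^\pi\frac{d\theta}{(\om(\theta)+\ep_\s)\,h'(\om(\theta))}.
\]
\textup{(ii)} Let $\ep_\s=\ep+H\mu_\s$ with $\sum\mu_\s=0$ and $\sum\mu_\s^2=N$. The zero-temperature susceptibility at $H=0$ is
\[
\chi=\frac1\pi\int_0^\pi\frac{N\,d\theta}{\xi(\xi+N)},\qquad\text{where}\quad\xi+N\log\xi=\ep+\zeta(\theta).
\]
As $\ep\to-\infty$, we have $\chi\sim1/T_K$ with $T_K=\Gamma(1+1/N)(Ne^\ep)^{1/N}$. At $H=0$ the coefficient of $T^2$ in \eqref{low} is asymptotic to $-\frac{\pi^2}6\frac{N-1}N\chi$, so the Wilson ratio tends to $N/(N-1)$.

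\noindent\textup{(iii)} Let $\ep_\s=\ep+\tau y_\s$ with $\tau=e^{\ep/N}$. Then
\[
\lim_{\ep\to-\infty}\frac{E-E|_{y=0}}\tau=\frac1\pi\int_0^\pi\bigl(e^{\zeta(\theta)/N}-x(\theta)\bigr)d\theta,
\]
where $x(\theta)$ is the largest real root of $\prod_\s(x+y_\s)=e^{\zeta(\theta)}$.
\end{cor}

\begin{proof}
The formulae in (i) and (ii) follow by implicit differentiation of \eqref{omega}, with $\xi=\om+\ep$.

As $\ep\to-\infty$, the function $\tau N/(\xi(\xi+N))$ tends to $e^{-\zeta/N}$ for each $\theta$. It is uniformly bounded: for $\xi\le1$ use $\tau/\xi=e^{(\xi-\zeta)/N}$ and $\zeta\ge-1$, and for $\xi>1$ use $\tau\le1$. Hankel's formula on the contour $\alpha(\theta\cot\theta+i\theta)$, $|\theta|<\pi$, gives
\[
\frac1\pi\int_0^\pi e^{-\alpha\zeta(\theta)}d\theta=\frac{\alpha^\alpha}{\Gamma(1+\alpha)}.
\]
Taking $\alpha=1/N$ yields $T_K$.

At $H=0$ the Hessian of $E$ has the eigenvalue $-\chi/N$ with multiplicity $N-1$. Its remaining eigenvalue is $-\frac1\pi\int_0^\pi\xi(\xi+N)^{-3}d\theta$, which is bounded. This gives the Wilson ratio.

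In (iii), the variable $x=(\om+\ep)/\tau$ solves $e^{\tau x}\prod(x+y_\s)=e^\zeta$. It differs from its value at $y=0$ by at most $\max|y_\s|$. Dominated convergence completes the proof.
\end{proof}

The values in (ii) agree with those obtained from the Bethe ansatz \cite{Sch89,Hew}. Part (iii) gives the ground state energy in the Coqblin--Schrieffer limit for arbitrary fields, the problem addressed in \cite{BLT}.

We close by noting what is not proved here. The band width is sent to infinity before the temperature is sent to zero, and the repulsion is infinite throughout. Formally, the Coqblin--Schrieffer limit of \eqref{M} is the Fourier transform of an equation of the type proposed in \cite{BLT}. We have taken this limit only at $T=0$.

\appendix

\section{Proof of Lemma \ref{lem:limit}}\label{app:limit}

The argument is that of Lyons' extension theorem for rough paths \cite{Lyons}. Let $\mathcal E_l\subset\mathcal E$ consist of the polynomials of degree at most $l$. Let $\star$ be the associative product of Wick symbols, that is, the sum over all contractions between the two factors.

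Each term of this product composes two Hilbert--Schmidt kernels through a tensor power of the convolution with $G$, and $|G_k|\le1$. Hence $\star$ is bounded on $\mathcal E_l\times\mathcal E_{l'}$ uniformly in the cutoff, and it passes to the limit when each $G_k$ converges. Left multiplication by a linear element $f$ is the sum of a creation and an annihilation operator, and has norm at most $C\|f\|$. Left multiplication by a quadratic element is a sum of fermion bilinears with Hilbert--Schmidt kernels. Its norm on $\mathcal E_l$ is at most $C\sqrt{l+1}\,\|f\|$.

Give weight $1$ to the off-diagonal entries of \eqref{A} and weight $2$ to the diagonal ones. Let $X^l_I$ be the part of $X_I$ of weight $l$; its entries lie in $\mathcal E_l$. The term $X^1_I$ and the quadratic part of $X_I^2$ do not depend on the cutoff. Their norms are $O(|I|^{1/2})$ and $O(|I|)$. The constant part of $X^2_I$ is $\diag(N\ga j_+,\ \ga j_--\ep_\s|I|)$, where
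\[
2\pi j_\pm=|I|\Bigl(\sum_k\frac{G_k}{ik}-L_\pm\Bigr)\pm\sum_kG_k\frac{1-e^{\mp ik|I|}}{k^2}.
\]

The quantity $\sum_kG_k/(ik)-\Re L_\pm$ has the same finite limit for both cutoffs. Indeed, for the band, $\sum_kG_k/(ik)-\sum_{0<k<D}1/k$ is a Riemann sum for
\[
\int_0^\infty\Bigl(\frac2\pi\arctan\frac1t-\mathbf 1_{t<1}\Bigr)\frac{dt}t=0 .
\]
The limit of $G_k$ for the sea exceeds that for the band by $i/2$. Since $\sum_k(1-\cos k|I|)/k^2=\pi|I|$, this excess cancels $i\Im L_\pm$. Thus $j_\pm$ has the same limit in both cases, and $|j_\pm|\le C|I|^{4/5}$ uniformly in the cutoff.

Let $I'$ and $I''$ be the earlier and later halves of $I$. Wick's theorem gives $X_I=X_{I''}\star X_{I'}$. At fixed cutoff $G$ is bounded, so $X^l_I=O(|I|^{l/2})$. Iterating the bisection we obtain, for $l\ge3$,
\begin{equation}\label{dyadic}
X^l_I=\sum_{Y}\sum_{a=1}^{l-1}X^a_{Y''}\star X^{l-a}_{Y'},
\end{equation}
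where $Y$ runs through the dyadic subintervals of $I$.

Fix $\nu\ge3$. For $l\le\nu$, let $\alpha_l$ be the supremum over $I$ of $|I|^{-2l/5}$ times the norm of left multiplication by $X_I^l$ on $\C^{1+N}\otimes\mathcal E_{\nu-l}$. Then $\alpha_1\le C$ and $\alpha_2\le C\sqrt\nu$. By \eqref{dyadic},
\[
\alpha_l\le(2^{2l/5}-2)^{-1}\sum_{a=1}^{l-1}\alpha_a\alpha_{l-a}.
\]
The numbers $b_l=(l!)^{1/3}\alpha_l$ therefore satisfy $b_l\le C_0\max_ab_ab_{l-a}$, where $C_0=\sup_{l\ge3}l\,2^{l/3}/(2^{2l/5}-2)$ is finite. Induction gives $C_0b_l\le(C\nu^{1/4})^l$. Hence
\[
\|X^\nu_{[0,2\pi]}\|\le C^\nu\nu^{\nu/4}(\nu!)^{-1/3}.
\]
This bound is summable in $\nu$, uniform in the cutoff and locally uniform in $(\ep,\la)$.

Each $X^l_I$ converges, by induction on $l$ and dominated convergence in \eqref{dyadic}. The two limiting contractions differ by a multiple of $\delta(t-s)$. This does not affect the product of symbols supported in $Y''$ and $Y'$, so the limits agree. Vitali's theorem gives local uniformity. \qed

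\section{Proof of Lemma \ref{lem:bethe}}\label{app:bethe}

Relation \eqref{exch} says that $\Psi$ is continuous at coinciding points and that its derivative has the jump required by the $\delta$-interaction \cite{Yang}. Let $\mathsf C$ move the last tensor factor to the first place. The boundary condition for the plane wave with $\pi={\rm id}$ is
\begin{equation}\label{bc}
\xi=(-1)^me^{2\pi ik_1}K_1\,\mathsf C\,A_{2\dots m1}.
\end{equation}
By \eqref{exch}, $\mathsf CA_{2\dots m1}=(-1)^{m-1}\mathsf R_{1m}\cdots\mathsf R_{12}\,\xi$, where $\mathsf R_{1j}=(k_j-k_1+\ga\mathsf P_{1j})/(k_j-k_1+\ga)$. So \eqref{bc} states that the residue of $\Lambda(w)\xi$ at $w=-k_1$ vanishes. The map $\xi\mapsto A_\pi$ intertwines $\mathfrak t$ with its version for the permuted momenta. Hence the same argument applies to every $\pi$.

Now stop the ordered exponential at $\tau\in[0,2\pi]$. Describe the resulting state by an antisymmetric function $\varphi$ with arguments in $[0,2\pi]\cup\{*\}$. At most one argument equals $*$, and the flavour of that particle is the matrix index. The normal-ordered series is the iterative solution of the following conditions at fixed positions. A component without $*$ changes only when $\tau$ passes one of its arguments. A component with $*$ is continuous in $\tau$. Finally,
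\[
\varphi(\tau-0,\dots)=\varphi(\tau+0,\dots)+i\ga\varphi(*,\dots),\qquad
(\partial_\tau+iw)\varphi(*,\dots)=\varphi(\tau+0,\dots).
\]

These conditions are solved by the impurity Bethe functions of \cite{Sch83}. For any number of momenta, replace $e^{ikx}$ in $\Psi$ by
\[
f_k(x)=(w+k)e^{ikx}\ \ (x>\tau),\qquad f_k(*)=-ie^{ik\tau},\qquad f_k(x)=(w+k+\ga)e^{ikx}\ \ (x<\tau),
\]
and order the argument $*$ as if it were at $\tau$. The jump condition and the differential equation hold term by term. Continuity requires
\[
\bigl(w+k_a+\ga+(w+k_b)\mathsf P\bigr)A_{\dots ab\dots}+\bigl(w+k_b+\ga+(w+k_a)\mathsf P\bigr)A_{\dots ba\dots}=0,
\]
which is \eqref{exch}.

Take $w$ generic and put $k_0=-w$ and $t_j=(w+k_j+\ga)/(w+k_j)$. Note that $f_{k_0}$ vanishes for $x>\tau$. We apply the above solution in two ways.

First use the momenta $k_1,\dots,k_m$. At $\tau=0$ the solution is $\prod_j(w+k_j)\Psi$ plus $m$ terms in which one $k_l$ sits at $*$. Each of these terms is the initial value of a solution in which $k_l$ is replaced by $k_0$. Subtracting those solutions we find
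\[
\mathsf L_{00}\Psi=\prod_jt_j\,\Psi+\sum_l\Psi^{(l)},
\]
where $\Psi^{(l)}$ is a Bethe function with $k_l$ replaced by $k_0$. The amplitude of $\Psi^{(1)}$ for the order $(k_0,k_2,\dots,k_m)$ is $-\ga(w+k_1)^{-1}\prod_{j\ge2}t_j\,\xi$.

Next use the momenta $k_0,k_1,\dots,k_m$ with the amplitude $e_\s\otimes\xi$. The initial value is $-i\prod_j(w+k_j)\,e_\s\otimes\Psi$, with the first particle at $*$. At $\tau=2\pi$ the argument $*$ is the last one. Move it to the first place and take the trace with $K$. By \eqref{exch}, the terms in which $*$ carries $k_0$ give the Bethe function with amplitude $e^{-2\pi iw}\mathfrak t(w)\xi$. The terms in which it carries $k_1$ give the Bethe function with momenta $(k_0,k_2,\dots,k_m)$ and amplitude
\[
\frac{\ga}{w+k_1}\prod_{j\ge2}t_j\;(-1)^me^{2\pi ik_1}K_1\,\mathsf C\,A_{2\dots m1}.
\]
By \eqref{bc} this cancels $\Psi^{(1)}$. The other $\Psi^{(l)}$ cancel in the same way after reordering. Thus $\mathsf T\Psi=\Lambda\Psi$ for generic $w$, and by continuity for all $w$. \qed

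\section{Proof of Lemma \ref{lem:overlap}}\label{app:overlap}

Write $\Psi=\Omega+\sum_{l\ge1}\ga^l\Psi_l$, where $\Psi_l\perp\Omega$. We first show that $\|\Psi_l\|$ is bounded in $M$.

An \emph{excitation} is a filled mode outside $(0,M)$ or an empty mode (a hole) inside. Let $a$ denote the annihilation operators of excitations. Subtract $M$ times the total momentum from the Hamiltonian of Lemma \ref{lem:bethe}. Up to a constant, the result is $\mathcal K+2i\ga\mathcal W$, where
\[
\mathcal K=\sum\mathsf e(k)\,a^*_{k\s}a_{k\s},\qquad\mathsf e(k)=|k(k-M)|,\qquad
\mathcal W=\sum_{\s<\s'}\int_0^{2\pi}{:}\psi^*_\s\psi_\s{:}\;{:}\psi_{\s'}^*\psi_{\s'}{:}\,dx .
\]
The colons now refer to $\Omega$. We used that each flavour has exactly $M$ particles. If $d\ge1/4$ is the distance of $k$ from $\{0,M\}$, then $\mathsf e(k)\ge d(M+d)/3$. Hence
\begin{equation}\label{sums}
\mathsf e(k)\ge cM,\qquad\sum_k\mathsf e(k)^{-3/4}\le CM^{-1/2},\qquad\sum_{0<k<M}\mathsf e(k)^{-1/4}\le CM^{1/2}.
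\end{equation}

Put $\|\phi\|_M^2=\langle\phi,(\mathcal K+M)\phi\rangle$. We claim that vectors with at most $\nu$ excitations satisfy
\begin{equation}\label{form}
|\langle\phi,\mathcal W\phi'\rangle|\le C_\nu\|\phi\|_M\|\phi'\|_M .
\end{equation}
The operator $\mathcal W$ is a fixed finite combination of terms $\sum_qA_q^*A'_q$. Here $A_q$ is a sum of products of $r$ annihilators with total momentum $q$, and $A_q'$ is a similar sum with $4-r$ annihilators. The Cauchy--Schwarz inequality gives
\[
\sum_q\|A_q\phi\|^2\le C_\nu\, s_r\|\phi\|^2_M,\qquad s_r=\sup_q\sum\frac1{\mathsf e(k_1)+\dots+\mathsf e(k_r)},
\]
where the last sum runs over the momenta in $A_q$, and $s_0=1/M$. By \eqref{sums}, $s_1\le C/M$ and $s_2\le C$. For $r=3$ at least one of the excitations is a hole, and for $r=4$ two of them are. From $\mathsf e+\mathsf e'\ge\mathsf e^{1/4}\mathsf e'^{3/4}$ and \eqref{sums} we get $s_3\le C$ and $s_4\le CM$. So $s_rs_{4-r}\le C$, which proves \eqref{form}.

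The function $\Psi$ is analytic in $\ga$ with values in the form domain. Expanding the eigenvalue equation gives, with $\Psi_0=\Omega$,
\[
\mathcal K\Psi_l=-2i\mathcal W\Psi_{l-1}+\sum_{j=1}^ly_j\Psi_{l-j},\qquad y_j=2i\langle\Omega,\mathcal W\Psi_{j-1}\rangle .
\]
So $\Psi_l$ has at most $4l$ excitations. Pair this equation with $\Psi_l$ and use \eqref{form}, together with $\mathcal K\ge cM$ on $\Omega^\perp$. By induction, $|y_l|\le C_lM$ and $\|\Psi_l\|_M\le C_lM^{1/2}$. Hence $\|\Psi_l\|\le C_l$.

Let $\mathsf T'=(iM)^{-N\ga}\mathsf T(w+\ell)$. Then
\[
(iM)^{-N\ga}\Lambda(w+\ell)=\langle\Omega,\mathsf T'\Omega\rangle+\langle\Omega,\mathsf T'(\Psi-\Omega)\rangle .
\]
By Lemma \ref{lem:limit}, the Taylor coefficients of the first term tend to those of $Z$. It remains to show that the coefficients of $\langle\Omega|\mathsf T'$, restricted to $\Omega^\perp$, tend to zero in norm.

Apart from a constant, $\mathsf T(w)$ is an integral over families of disjoint arcs $(s,t)$ of the circle. Each arc contributes the factor $i\ga e^{-iw(t-s)}\sum_\s\psi^*_\s(t)\psi_\s(s)$ to a normal-ordered product. The factor $K_\s$ accounts for an arc through $0$. Hence $\mathsf T$ conserves momentum.

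A non-constant Wick monomial that contributes to $\langle\Omega|\mathsf T'$ consists of modes $\psi_k^*$ with $0<k<M$ and equally many modes $\psi_k$ with $k\notin(0,M)$. Its total momentum vanishes, so one of the latter has $k>M$. The norm in question is therefore at most the norm of the part of the symbol that contains a mode above $M$. This tends to zero, because each Taylor coefficient of the symbol converges in $\mathcal E$. \qed

\section{Proof of Lemma \ref{lem:exist}}\label{app:exist}

Let $\Sigma=\bigcup_\s(\Z+\frac12-p_\s)$. Call a family $f^M$ of functions holomorphic outside $\Sigma$ \emph{moderate} if, for all $d,\alpha>0$, we have $|f^M(w)|\le C(1+|w|)^\alpha$ at distance at least $d$ from $\Sigma$, with $C$ independent of $M$. Moderate families form an algebra that is closed under differentiation.

Let $q^M_\s$ and $\tq_\s^M$ be the values of \eqref{ren} at $\ga=0$. Then
\[
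q^M_\s(w)=M^{-w}\prod_{j=0}^{M-1}(1-w/z_j),\qquad z_j=-j-\tfrac12-p_\s .
\]
By Gauss' formula $q_\s^M\to q_\s$. The family $(\log q_\s^M)'=\sum_j(w-z_j)^{-1}-\log M$ is moderate, as one sees by splitting the sum at $j=2|w|$.

Write $\log(Q^M_\s/q_\s^M)=\sum_{l\ge1}\ga^l\phi_{\s,l}$, and define $\tilde\phi_{\s,l}$ in the same way. The function $\phi_{\s,l}$ is rational and bounded at infinity. It vanishes at $0$ and has its poles among the $z_j$. The function $\tilde\phi_{\s,l}$ is regular at the $z_j$, because $\tQ_\s^M$ is entire and $\tq^M_\s(z_j)\ne0$.

Read \eqref{W} as a linear system for the products $\tQ_\s^MQ_\s^M$, with the matrix $K_\s^sQ^M_\s(w+s\ga)/Q_\s^M(w)$. Solve it and divide by \eqref{W0}. This shows that $f_{\s,l}=\phi_{\s,l}+\tilde\phi_{\s,l}$ is a polynomial, independent of $M$, in the following functions:
\begin{itemize}
\item $(1+e^{2\pi i(w+p_\s)})^{-1}$;
\item the derivatives of the $\log q^M_{\s'}$;
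\item the derivatives of the $\phi_{\s',l'}$ with $l'<l$.
\end{itemize}
Assume inductively that the $\phi_{\s',l'}$ with $l'<l$ are moderate. Then so is $f_{\s,l}$. Since $\phi_{\s,l}$ and $f_{\s,l}$ have the same singular parts at the $z_j$,
\[
\phi_{\s,l}(w)=\sum_j\oint_{z_j}\frac{dz}{2\pi i}\,\frac{w\,f_{\s,l}(z)}{z(w-z)}.
\]
We use circles of a fixed small radius. For $0<\alpha<1$ the sum is bounded by
\[
C\sum_{j\ge0}\frac{|w|\,(1+j)^{\alpha-1}}{1+|w-z_j|}\le C'(1+|w|)^{2\alpha}.
\]
So $\phi_{\s,l}$ is moderate, and so is $\tilde\phi_{\s,l}$.

The Taylor coefficients of \eqref{ren} are entire. By what we have just shown and the maximum principle, they are locally bounded uniformly in $M$. Montel's theorem gives a subsequence along which they all converge. The limit solves \eqref{W}, and the coefficients of $Q_\s/q_\s$ and $\tQ_\s/\tq_\s$ are $O(|w|^\alpha)$ away from $\Sigma$. In the half-planes where they are holomorphic, the maximum principle removes this restriction. \qed

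\section{Proof of Lemmas \ref{lem:F} and \ref{lem:growth}}\label{app:F}

By reflection it suffices to treat $F_+$. Let $A$ be holomorphic and non-zero. The substitution $F_+=Af$ turns \eqref{M} into
\begin{gather}
f(\om)=(1+a(\om))f(\om+\eta)+c(\om)f'(\om+\eta),\label{f}\\
1+a=-\frac{(\om+\frac\eta2+\la\eta\partial_\om)A(\om+\eta)}{\Pi(\om)A(\om)},\qquad
c=-\frac{\la\eta A(\om+\eta)}{\Pi(\om)A(\om)}.\notag
\end{gather}

We use a majorant estimate of Cauchy--Kovalevskaya type. Given a point $\om$ and radii $\rho_j>0$, put
\[
\|f\|_j=\sum_{l\ge0}|f^{(l)}(\om+j\eta)|\,\frac{\rho_j^l}{l!}.
\]
This norm is submultiplicative. It dominates the supremum of $|f|$ on the disc of radius $\rho_j$ about $\om+j\eta$. It is at most $\kappa/(\kappa-1)$ times the supremum on the disc of radius $\kappa\rho_j$, for any $\kappa>1$.

\begin{lem}\label{lem:CK}
Suppose that $\rho_{j+1}\ge\rho_j+\|c\|_j$ for $j<\nu$, and put $s=\sum_{j<\nu}\|a\|_j$. Then every solution of \eqref{f} satisfies
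\[
\|f-1\|_0\le e^s\bigl(s+\|f-1\|_\nu\bigr).
\]
If the hypothesis holds with $\nu=\infty$ and $s<\infty$, then the iterates of \eqref{f} starting from $f=1$ converge in $\|\cdot\|_0$. Their limit satisfies $\|f-1\|_0\le se^s$.
\end{lem}
\begin{proof}
Let $\mathcal Df$ be the right hand side of \eqref{f}. The norm of $f$ is a convex function of the radius, and its derivative is the norm of $f'$. Hence $\|\mathcal Df\|_j\le(1+\|a\|_j)\|f\|_{j+1}$. Both claims now follow from $\mathcal D1=1+a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Let $A$ be the right hand side of \eqref{as}. Then
\[
\frac{\eta A'}A=i\pi+n\log\om+\frac{\sum\ep_\s-N\eta/2-\la(i\pi+n\log\om)}\om .
\]
Taylor expansion gives $a=O(|\om|^{-2}\log^2|\om|)$ and $c=O(1/\om)$ for $-\pi/2<\arg\om<3\pi/2$, locally uniformly in $(\ep,\la)$.

For $\Im\om\ge-|\om|/2$ we have $|\om+j\eta|\ge(|\om|+j|\eta|)/2$. If $|\om|$ is large, Lemma \ref{lem:CK} therefore applies with $\rho_j=(|\om|+j|\eta|)/16$ and $\nu=\infty$. The iterates converge to a solution $f=1+O(|\om|^{-1}\log^2|\om|)$, which is holomorphic in the parameters. Equation \eqref{M} continues $Af$ downwards and produces only the stated poles.

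If two solutions tend to $1$, their difference $d$ satisfies $\|d\|_0\le e^s\|d\|_\nu\to0$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Take $A=F_+^0e^{\la b}$ with $b(\om)=\frac{in}2\log^2\om-\pi\log\om$, so that $F_+/A\to1$ at infinity. We work on the discs of radius $j/4$ about $-\ep_\s+ij$, $j\ge1$. There $|\om|\asymp|u|+j$ and $|\om+\ep_{\s'}|\asymp j$. By \eqref{F0}, the function $x=i(\log F_+^0)'$ satisfies
\[
x(\om+i)-i\pi-n\log\om=\sum_{\s'}\log\frac{\om+\ep_{\s'}}{\om}+O(1/j)=O\bigl(\log(1+|u|/j)\bigr).
\]
Since $ib'=-(i\pi+n\log\om)/\om$, we obtain
\[
|a|\le C|\la|\Bigl(\frac{\log(1+|u|/j)}{|u|+j}+\frac{\log^2(|u|+j)}{(|u|+j)^2}\Bigr),\qquad|c|\le\frac{C|\la|}{|u|+j}.
\]
The sum over $j$ of the first bound is $O(|\la|)$, uniformly in $u$. Lemma \ref{lem:CK}, with the radii $j/8$, gives $F_+/A=1+O(|\la|)$ on the disc of radius $1/8$ about $-\ep_\s+i$.

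On this disc $\la b=O(1)$. Hence $g=F_+/F^0_+$ and $g'$ are bounded at its centre. By \eqref{M},
\[
\frac{r^+_\s(u;\la)}{r^+_\s(u;0)}=g+\la\,\frac{xg+ig'}{i/2-\ep_\s},
\]
with all functions evaluated at $-\ep_\s+i$. There $x=O(\log|u|)$, so the ratio is bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{app:low}

(i) \emph{The limiting equation.} For $\Im\om>0$ let $V(\om)$ be the solution of
\[
V+\log(-V)=h(\om),\qquad\Im V>0 .
\]
It is unique and holomorphic. Indeed, the left hand side maps the upper half-plane conformally onto $\{\Im z>-\pi\}\setminus(-\infty,-1]$, and $\Im h\ge\Im\om$. With $\phi=\arg V$ we have $|V|\sin\phi+\phi-\pi=\Im h$. Since $\phi+\sin\phi\le\pi$, it follows that
\begin{equation}\label{V1}
|V|\ge1+\Im\om .
\end{equation}
On the interval $(-\min\ep_\s,\om(0))$ the function $V$ is real and less than $-1$. We fix a point $\om_*$ of this interval and continue $V$ through it to the lower half-plane. At $\om(\theta)\pm i0$ we then have $V=-\theta\cot\theta\pm i\theta$. For large $\om$ with $\pm\Im\om\ge0$,
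\begin{equation}\label{Vas}
V=\om\pm i\pi+n\log\om+\frac{\sum\ep_\s\mp i\pi-n\log\om}\om+O\Bigl(\frac{\log^2|\om|}{|\om|^2}\Bigr),
\end{equation}
and this expansion may be differentiated.

(ii) \emph{An approximate solution.} For $A=\exp\frac1\eta\int(U-\om+\eta/2)\,d\om$, the coefficients of \eqref{f} are given by
\[
\log(1+a)=\frac1\eta\int_\om^{\om+\eta}U+\log(-U(\om+\eta))-h(\om),\qquad c=\frac{\eta\,(1+a)}{U(\om+\eta)}.
\]
Put $g=V/(1+V)$, so that $V'=gh'$. Take $U=V+\eta U_1+\eta^2U_2$ with
\begin{align*}
U_1&=-\frac{V'(V+2)}{2(V+1)}=-\frac12+\frac12\Bigl(\log\frac g\Pi\Bigr)',\\
U_2&=-g\Bigl(\frac{U_1}2+\frac{V'}6+\frac{U_1}V+\frac{V'}{2V}\Bigr)'+\frac{g\,U_1^2}{2V^2}.
\end{align*}
Then $\log(1+a)$ vanishes to third order at $\eta=0$. In any half-plane $\Im\om\ge v>0$ it is $O(|\om|^{-2})$, uniformly for small complex $\eta$. Hence $a=O(T^3|\om|^{-2})$ there.

In this way, and by reflection, we obtain
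\[
A_\pm=(g/\Pi)^{1/2}\exp\Bigl(\pm\frac1\eta\int(V-\om+\eta^2U_2)\,d\om\Bigr).
\]
By \eqref{Vas}, the constants of integration can be chosen such that $A_\pm$ satisfies \eqref{as}. As $\Re g>0$, both square roots are positive at $\om_*$.

(iii) \emph{The error.} We claim that $f=F_+/A_+=1+O(T^2)$ on a fixed disc about $\om_*$.

Let $R$ be large and $\Im\om\ge R$. Lemma \ref{lem:CK} applies with $\rho_j=(\Im\om+j|\eta|)/4$ and $s=O(T^2)$. Letting $\nu\to\infty$ gives $f=1+O(T^2)$ uniformly in this half-plane.

Suppose that this estimate holds in $\Im\om\ge v$ for every $v>v_0$, where $v_0>0$. By \eqref{V1}, there are $\alpha>0$ and $0<\rho<v_0/4$ with the following property. For small $T$, on every disc of radius at most $\rho$ with centre in $\Im\om\ge v_0$, the norm of $c$ is at most $(1-4\alpha)|\eta|$. Given $\om$ with $\Im\om\ge v_0$, take
\[
\rho_j=\alpha\rho+(1-4\alpha)j|\eta|,\qquad\nu=\lfloor\rho/|\eta|\rfloor .
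\]
Then $\rho_\nu\le(1-3\alpha)\rho$. For small $T$, the disc of radius $(1-2\alpha)\rho$ about $\om+\nu\eta$ lies above the line $\Im\om=v_0+\alpha\rho$. So $\|f-1\|_\nu=O(T^2)$, and also $s=O(T^2)$. Lemma \ref{lem:CK} extends the estimate to $\Im\om\ge v_0-\alpha\rho$.

Consequently the estimate holds in $\Im\om\ge v$ for every $v>0$. The same step applies once more at the single point $\om_*$, with $v_0=0$, because $V$ is analytic there and $|V(\om_*)|>1$. This proves the claim. By reflection it also holds for $F_-/A_-$.

Only one half-plane $\Im\om\ge v$ and one disc about $\om_*$ are needed in this argument. On both, the inequalities we used persist under small complex changes of the $\ep_\s$. The estimates are therefore uniform in a complex neighbourhood of any real $\ep$.

(iv) \emph{Evaluation of $J$.} Near $\om_*$ we have $\Pi A_-A_+=g\,e^{-\beta\mathcal F}$, with the constant
\[
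\mathcal F=\lim_{R\to\infty}\Bigl(\frac1{2\pi i}\int_{\mathcal C_R}(V+\eta^2U_2)\,d\om-R+\log R\Bigr).
\]
The contour $\mathcal C_R$ runs from $R-i0$ through $\om_*$ to $R+i0$. Insert (iii) into \eqref{J} and use $e^{V-\om}=-\Pi/V$. The terms of first order in $\eta$ cancel by symmetry. Theorem \ref{thm:Z} gives
\[
Z=J(\om_*)=e^{-\beta\mathcal F}\bigl(g+g/V+O(T^2)\bigr)=e^{-\beta\mathcal F}\bigl(1+O(T^2)\bigr).
\]

The contribution of $V$ to $\mathcal F$ is analytic in $\ep$. For real $\ep$ it equals
\[
\lim_{R\to\infty}\Bigl(\frac1\pi\int_{\om(0)}^R\theta\,d\om-R+\log R\Bigr).
\]
Since $\om(\theta)=\pi/(\pi-\theta)+O(|\log(\pi-\theta)|)$ as $\theta\to\pi$, an integration by parts turns this into \eqref{E}.

It remains to identify the contribution of $U_2$. Differentiation of the equation for $V$ gives
\[
\sum_\s\partial_{\ep_\s}^2V=g\,\bigl(1-(1+V)^{-2}\bigr)\,h''.
\]
Integrate this expression and $U_2$ by parts once. The boundary terms at the two ends of the contour cancel as $R\to\infty$, and we find
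\[
24\int_{\mathcal C_\infty}U_2\,d\om=\int_{\mathcal C_\infty}\frac{(V+4)\,V'^2}{(V+1)^3}\,d\om=-\int_{\mathcal C_\infty}\sum_\s\partial_{\ep_\s}^2V\,d\om .
\]
Hence $\mathcal F=E-\frac{\eta^2}{24}\sum_\s\partial^2_{\ep_\s}E$, which proves \eqref{low}. Cauchy's inequalities give the statement about derivatives. \qed

\begin{thebibliography}{99}

\bibitem{BLT} V.~V. Bazhanov, S.~L. Lukyanov and A.~M. Tsvelik, \emph{Analytical results for the Coqblin--Schrieffer model with generalized magnetic fields}, Phys. Rev. B \textbf{68} (2003), 094427.

\bibitem{BLZ} V.~V. Bazhanov, S.~L. Lukyanov and A.~B. Zamolodchikov, \emph{Spectral determinants for Schr\"odinger equation and $Q$-operators of conformal field theory}, J. Stat. Phys. \textbf{102} (2001), 567.

\bibitem{BGJ} G. Benfatto, G. Gallavotti and I. Jauslin, \emph{Kondo effect in a fermionic hierarchical model}, J. Stat. Phys. \textbf{161} (2015), 1203; arXiv:1506.04381.

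\bibitem{BG} H. Boos and F. G\"ohmann, \emph{Properties of linear integral equations related to the six-vertex model with disorder parameter II}, J. Phys. A \textbf{45} (2012), 315001.

\bibitem{DT} P. Dorey and R. Tateo, \emph{Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations}, J. Phys. A \textbf{32} (1999), L419.

\bibitem{GLW} D. Gaiotto, J.~H. Lee and J. Wu, \emph{Integrable Kondo problems}, JHEP \textbf{04} (2021), 268; arXiv:2003.06694.

\bibitem{Hal} F.~D.~M. Haldane, \emph{Scaling theory of the asymmetric Anderson model}, Phys. Rev. Lett. \textbf{40} (1978), 416.

\bibitem{Hew} A.~C. Hewson, \emph{The Kondo problem to heavy fermions}, Cambridge University Press, 1993.

\bibitem{Lyons} T.~J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$}, Transform. Groups \textbf{19} (2014), 861.

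\bibitem{OTW} E. Ogievetski, A.~M. Tsvelick and P.~B. Wiegmann, \emph{Exact solution of the degenerate Anderson model}, J. Phys. C \textbf{16} (1983), L797.

\bibitem{Sch83} P. Schlottmann, \emph{Bethe-ansatz solution of the Anderson model of a magnetic impurity with orbital degeneracy}, Phys. Rev. Lett. \textbf{50} (1983), 1697.

\bibitem{Sch89} P. Schlottmann, \emph{Some exact results for dilute mixed-valent and heavy-fermion systems}, Phys. Rep. \textbf{181} (1989), 1.

\bibitem{Suth} B. Sutherland, \emph{Further results for the many-body problem in one dimension}, Phys. Rev. Lett. \textbf{20} (1968), 98.

\bibitem{Suz} J. Suzuki, \emph{Functional relations in Stokes multipliers: fun with $x^6+\alpha x^2$ potential}, J. Stat. Phys. \textbf{102} (2001), 1029.

\bibitem{Yang} C.~N. Yang, \emph{Some exact results for the many-body problem in one dimension with repulsive delta-function interaction}, Phys. Rev. Lett. \textbf{19} (1967), 1312.

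\bibitem{Yos} A. Yoshimori, \emph{Perturbation analysis on orbital-degenerate Anderson model}, Prog. Theor. Phys. \textbf{55} (1976), 67.

\end{thebibliography}

\end{document}
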